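\documentclass[aps,pra,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[unicode,breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A sharp density threshold for removing boundary nucleation in cold-atom analogues of false vacuum decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cold-atom analogues of false vacuum decay are held in traps, and bubbles form far more readily at the wall of a trap than in its interior. Simulations show that a `trench' of raised atomic density along the wall can suppress this effect, but they give no criterion for its depth or width. We prove, within the effective theory for the relative phase, that a trench obeying an explicit inequality makes the nucleation barrier of the whole trap at least as high as that of an infinite uniform system. The result holds for bubbles of any shape and wall thickness, and for both thermal and zero-temperature decay. In the pseudo-spin-1/2 analogue, every trench-to-bulk density ratio above $\sqrt2$ works for a wide enough trench in a large trap. No ratio below $\sqrt2$ works for all couplings, whatever the width. At a ratio of two, a width of $1.40$ thin-wall bubble radii suffices for thermal decay, and $1.62$ for quantum decay. We also obtain a criterion for the spin-1 analogue.
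\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If the early universe became trapped in a metastable state, it would have escaped by nucleating bubbles of a more stable phase. The accepted theory expresses the rate of this process through a saddle point of the Euclidean action, known as the bounce at zero temperature~\cite{Coleman} and as the critical bubble at high temperature~\cite{Linde}. Ultracold gases offer a way to test the theory. Relativistic analogues have been proposed in pseudo-spin-1/2 condensates~\cite{Fialko,Jenkins24} and spin-1 condensates~\cite{Billam22}. Thermal nucleation has been observed in a ferromagnetic superfluid~\cite{Zenesini}, and a massive relativistic field has recently been realized in a uniform two-dimensional gas of potassium-39~\cite{Zhang}.

The quantity of cosmological interest is the nucleation rate far from any boundary. In a flat-bottomed `bucket' trap it is hidden by bubbles that form at the wall~\cite{Billam19,Billam23}, where half a bubble can be made at half the cost~\cite{Canaletti}. Brown, Moss and Billam~\cite{BMB} found in finite-temperature simulations that a trench which doubles the density beside the wall moves nucleation back into the bulk. Jenkins, Peiris and Pontzen~\cite{JPP} found the same in zero-temperature simulations. They also gave a thin-wall argument, in which the trench is taken to remain in the false vacuum and the contact angle is then $\pi$.

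To our knowledge, these two papers remain the strongest results on the problem. They leave open which trenches work. The simulations treat particular profiles. The contact-angle argument excludes by assumption a bubble that crosses the trench, and it does not cover the thick-walled bubbles expected in experiments. The nearest rigorous result we know is due to Berestycki and Wei~\cite{BW}. For a uniform scalar field equation with a Robin boundary condition, they showed that the least-energy solution in an asymptotically large domain moves from the boundary to the interior at a critical value of the Robin coefficient.

The main result of this paper is an explicit condition on a trench under which no decay path in the trap has a lower barrier than the bulk bubble. It applies to traps of finite size, and it assumes nothing about the position, shape or wall thickness of the bubble. We also show that the resulting threshold $\sqrt2$ for the density ratio is the best possible one that is independent of the coupling. All statements concern the decay exponent in the effective theory for the relative phase.

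Section~\ref{sec:works} sets up the pseudo-spin-1/2 analogue and states the condition. Section~\ref{sec:fails} shows that shallow or narrow trenches fail. Section~\ref{sec:spin1} treats the spin-1 analogue, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Pseudo-spin-1/2 analogue: trenches that work}
\label{sec:works}

We start from the time-averaged Hamiltonian of Ref.~\cite{BMB}. Its mixing terms are
\begin{equation}
-\frac{\hbar\Omega}{2}\psi^\dagger\sigma_x\psi
+\frac{\hbar\Omega\lambda^2}{8\sqrt{n_\uparrow n_\downarrow}}(\psi^\dagger\sigma_y\psi)^2 ,
\label{mix}
\end{equation}
where $\Omega$ is the Rabi frequency, $\lambda>1$ is the modulation parameter, and $n_\uparrow$, $n_\downarrow$ are the bulk densities, with sum $n$. In the trap both densities are multiplied by a profile $\rho$, which equals one in the bulk. The effective theory holds this profile fixed and retains the relative phase $\phi$, which we measure from the false vacuum. We take
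\begin{equation}
\ell=\left(\frac{\hbar\sqrt{n_\uparrow n_\downarrow}}{mn\Omega}\right)^{1/2},\qquad
E_0=\frac{\hbar^2n_\uparrow n_\downarrow}{mn}
\end{equation}
as the units of length and energy.

Thermal decay is governed by the energy, an integral in $D=2$ dimensions. Zero-temperature decay is governed by the Euclidean action, an integral in $D=3$ dimensions. Relative to the false vacuum, both have the form
\begin{align}
I[\phi]=\int\Big\{&\tfrac12\alpha|\nabla\phi|^2+\tfrac12(\partial_\tau\phi)^2\nonumber\\
&+\tfrac12\beta\lambda^2\sin^2\phi-\gamma\,a(\phi)\Big\}\,dV,
\label{I}
\end{align}
where $a(\phi)=1-\cos\phi$. The imaginary time $\tau$ is scaled by the bulk sound speed and is absent for $D=2$. The weights are
\begin{equation}
\alpha=\gamma=\rho,\qquad \beta=\rho^2 ,
\label{weights}
\end{equation}
because the second term of Eq.~\eqref{mix} is quartic in $\psi$. These weights agree with the static phase equation, Eq.~(A5), of Ref.~\cite{JPP}. The coefficient of $(\partial_\tau\phi)^2$ comes from eliminating the population imbalance. It is set by the scattering parameters and does not depend on $\rho$.

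We define the nucleation barrier by
\begin{equation}
B=\inf_{\rm paths}\ \max_{0\le s\le1}I[\phi_s].
\label{B}
\end{equation}
The paths are continuous in the Sobolev norm $H^1$, start at $\phi_0=0$, and end at any field with $I[\phi_1]<0$. No boundary condition is imposed at the wall. For $D=2$ the Arrhenius exponent is $E_0B/k_BT$, and for $D=3$ the barrier is the dimensionless tunnelling action. In an infinite uniform system, where $\alpha=\beta=\gamma=1$, Eq.~\eqref{B} gives the action $B_b$ of the usual $O(D)$-symmetric bubble~\cite{JT}. We say that a trench \emph{works} if $B\ge B_b$.

Let the trap be a smooth bounded region of the plane, and let $x$ be the distance from its wall. It is useful to allow general weights that are positive, piecewise continuous functions of $x$. They are constant in the \emph{trench} $0<x<w$, may vary in a \emph{ramp} $w<x<x_1$, and equal one in the bulk $x>x_1$. The ramp may be absent.

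We assume that $x$ is a smooth function for $x\le x_1$, and that its contours there have curvature at most $\kappa$ in magnitude. We also assume that outward normals of length $w$ meet neither each other nor the trap, which is automatic for a convex trap. A circle of radius $r_b$ has $\kappa=1/(r_b-x_1)$. Finally, we set
\begin{equation}
\sigma=\sqrt{\alpha\beta},\qquad \vartheta=\alpha^{-(D-2)/4},\qquad p=\frac1{D-1},
\end{equation}
and $c_2=1/4$, $c_3=4/27$. The weight $\sigma$ is the local tension of a static thin bubble wall, relative to its bulk value.

\begin{theorem}\label{thm1}
Using the values of the weights in the trench, choose a number $\mu_*$ with $1\le\mu_*\le\sigma$ and define
\begin{align}
J_1&=\min\{\beta,\ 2\vartheta(\sigma/2)^{1+p},\ \vartheta\mu_*^p(\sigma-c_D\mu_*)\},\nonumber\\
J_2&=\min\{\beta,\ \vartheta\sigma\},\qquad \bar\gamma=\gamma+\lambda\kappa\sigma .
\label{Js}
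\end{align}
Suppose that $J_1>\bar\gamma$, $J_2>\bar\gamma$ and
\begin{equation}
w\ge\lambda\left(\frac{\mu_*}{J_1-\bar\gamma}+\frac{\mu_*-1}{J_2-\bar\gamma}\right).
\label{width}
\end{equation}
Suppose also that the local weights in the ramp obey
\begin{equation}
\sigma\ge1,\qquad \min\{\beta,\vartheta\sigma\}-\gamma\ge\lambda\kappa(\sigma-1).
\label{ramp}
\end{equation}
Then $B\ge B_b$. This holds for every $\lambda>1$ and for $D=2,3$.
\end{theorem}

The proof has two parts. Appendix~\ref{apA} shows that a geometric inequality for sharp-edged regions implies $B\ge B_b$ at any wall thickness. Appendix~\ref{apB} establishes that inequality for the trench. The conclusion is the best possible for large traps. A nearly optimal path of the uniform system can be cut off and placed in the bulk, so $B\to B_b$ when the bulk contains arbitrarily large discs.

We now insert the weights \eqref{weights}, with $\rho=h$ in the trench and $1\le\rho\le h$ in the ramp. Condition \eqref{ramp} asks that $\lambda\kappa$ be no larger than
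\begin{equation}
\frac{\rho^{3/2}-\rho}{\rho^{3/2}-1}\ge\frac13
\quad\text{or}\quad
\frac{\rho^{5/4}-\rho}{\rho^{3/2}-1}\ge\frac1{6h^{1/4}},
\end{equation}
for $D=2$ or $D=3$ respectively. The shape of the ramp is therefore irrelevant in a large trap. For the trench, the choice $\mu_*=\sqrt h$ gives
\begin{align}
D=2:\quad J_1&=\min\{h^3/2,\ h^2-h/4\},\nonumber\\
D=3:\quad J_1&=\min\{h^2/\sqrt2,\ h^{3/2}-4h^{1/2}/27\},
\end{align}
with $J_2=h^{3/2}$ and $J_2=h^{5/4}$ respectively. In both dimensions, $J_1$ and $J_2$ both exceed $h$ exactly when
\begin{equation}
h>\sqrt2 .
\label{threshold}
\end{equation}
Any such density ratio works once $\lambda\kappa$ is small enough and $w$ satisfies Eq.~\eqref{width}.

Table~\ref{tab} lists sufficient widths in terms of the thin-wall bubble radius
\begin{equation}
R_c=(D-1)\lambda .
\end{equation}
They remain finite as $\lambda\to1$, although the true bubble then spreads over a distance of order $(\lambda^2-1)^{-1/2}$.

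\begin{table}[t]
\caption{\label{tab}Sufficient trench widths for the pseudo-spin-1/2 analogue, from Eq.~\eqref{width} with $\lambda\kappa\to0$. Values are rounded up.}
\begin{ruledtabular}
\begin{tabular}{llll}
$h$ & $\mu_*$ & $w/R_c$, thermal & $w/R_c$, quantum\\
\hline
1.5 & 1.1 & 6.17 & 6.67\\
2 & 1.25 & 1.40 & 1.62\\
3 & 1.25 & 0.52 & 0.63\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take a step profile with the nominal potassium-39 parameters of Ref.~\cite{BMB}. These are $h=2$, inner and outer radii of $55.6\,\mu$m and $59.6\,\mu$m, and $\Omega=2\pi\times100\,$Hz. Since $\ell\le(\hbar/2m\Omega)^{1/2}<1.14\,\mu$m, we have $w>3.5$ and $\kappa<0.021$. With $\mu_*=1.25$, the right side of Eq.~\eqref{width} is below $3.2$ for $D=2$ and $\lambda\le2$. This idealized trench therefore works for thermal decay throughout $1<\lambda\le2$.

A real density profile falls to zero through a healing layer outside the contour $x=0$. The false vacuum is not even a local minimum of the potential where $\rho<\lambda^{-2}$, so this layer needs attention. At each point of the layer, let $N$ be the integral of $\rho$ over the part of the layer lying further out, per unit length of contour. Suppose that
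\begin{equation}
N\le\lambda\rho^{3/2}\ \text{in the layer},\qquad N\le N_0\ \text{at }x=0 .
\label{skin}
\end{equation}
Appendix~\ref{apC} shows that Theorem~\ref{thm1} then still applies, with the trench weights replaced by
\begin{equation}
(\alpha,\beta)\to(1-\eta)(\alpha,\beta),\qquad \gamma\to\gamma+N_0(w^{-1}+\kappa),
\label{skinweights}
\end{equation}
provided that $\eta=N_0/\lambda\sigma<1$. For instance, if $\sqrt\rho$ falls linearly to zero over a distance $d$ at a straight wall, then Eq.~\eqref{skin} holds for $d\le3\lambda\sqrt h$, with $N_0=hd/3$. The corrections vanish with the thickness of the layer.

\section{Pseudo-spin-1/2 analogue: trenches that fail}
\label{sec:fails}

The threshold \eqref{threshold} has a simple origin. In the trench the wall tension is raised by a factor $h^{3/2}$ and the energy difference between the vacua by a factor $h$. The thermal thin-wall barrier is therefore raised by $h^2$, and a half bubble costs $h^2/2$ times as much as a whole bubble in the bulk. The next result turns this estimate into a bound at finite $\lambda$. It is proved in Appendix~\ref{apD}.

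\begin{theorem}\label{thm2}
Take the weights \eqref{weights} in a circular trap, and let its radius tend to infinity with $\lambda$ and $\rho(x)$ fixed.

(i) If $\rho$ is non-increasing in $x$ and $1\le\rho\le h\le2$, then for $D=2,3$ and any trench width
\begin{equation}
\limsup\frac{B}{B_b}\le\frac{h^2}{2}\left(1-\lambda^{-2}\right)^{-D/2}.
\label{shallow}
\end{equation}

(ii) For $D=2$ and a step profile of height $h$ and width $w\le\pi\lambda/2h$,
\begin{equation}
\limsup\frac{B}{B_b}\le\frac{\pi(\lambda-2hw/\pi)^2+2(h+h^2)\lambda w}{2\pi(\lambda^2-1)} .
\label{narrow}
\end{equation}
\end{theorem}

If $h<\sqrt2$, the right side of Eq.~\eqref{shallow} is less than one for all sufficiently large $\lambda$. The wall then lowers the barrier however wide the trench is. Together with Theorem~\ref{thm1}, this shows that $\sqrt2$ is the exact threshold for a density ratio that can be made to work at every $\lambda$. It also shows that a trench cannot be assumed to stay in the false vacuum merely because it is denser than the bulk.

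For $h=2$, the right side of Eq.~\eqref{narrow} is less than one at large $\lambda$ if $w/\lambda<\pi(\sqrt5-1)/8\approx0.485$. In a large trap, the value of $w/R_c$ above which thermal decay is protected at every $\lambda$ therefore lies between $0.48$ and $1.40$. In particular, the linear growth of the width \eqref{width} with $\lambda$ cannot be improved for thermal decay.

For thermal decay at a corner of opening angle $\theta<\pi$, the proof of (i) gives $\theta h^2/2\pi$ in place of $h^2/2$. A square trap thus needs $h\ge2$ to work at every $\lambda$.

\section{Spin-1 analogue: thermal decay}
\label{sec:spin1}

The spin-1 analogue~\cite{Billam22,Billam23,BMB} operates in the broken axisymmetric phase. Its quadratic Zeeman energy $\hbar\omega_q$ and spin-dependent coupling $g'<0$ satisfy $0<Q<1$, where $Q=\hbar\omega_q/2|g'|n$. Minimizing the interaction and Zeeman energies at the local density $n\rho$ gives the populations
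\begin{equation}
n_\pm=\tfrac14n(\rho-Q),\qquad n_0=\tfrac12n(\rho+Q).
\end{equation}
The phase stiffness and the Raman term are proportional to $n_+$, and the radio-frequency term is proportional to $\sqrt{n_+n_0}$. With the populations held at these values, the energy has the form \eqref{I} with
\begin{equation}
\alpha=\beta=\sigma=\frac{\rho-Q}{1-Q},\qquad
\gamma=\left(\frac{\rho^2-Q^2}{1-Q^2}\right)^{1/2}.
\end{equation}
Here $\lambda$ stands for the ratio $\lambda/\lambda_c$ of Ref.~\cite{BMB}.

The weight $\gamma$ is the geometric mean of $\sigma$ and $(\rho+Q)/(1+Q)$. Bounding it by their arithmetic mean gives
\begin{equation}
\sigma-\gamma\ge\frac{Q}{1+Q}(\sigma-1).
\end{equation}
For $D=2$, any ramp with $\rho\ge1$ therefore satisfies Eq.~\eqref{ramp} if $\lambda\kappa\le Q/(1+Q)$. In a trench with $h>1$, the choice $\mu_*=\sigma$ gives $J_1=\min\{\sigma,\sigma^2/2\}$ and $J_2=\sigma>\gamma$. By Theorem~\ref{thm1}, a trench of width \eqref{width} works in a large trap whenever $\sigma^2>2\gamma$, that is, whenever
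\begin{equation}
\left(\frac{h-Q}{1-Q}\right)^3>4\,\frac{h+Q}{1+Q}.
\end{equation}
At $h=2$ we have $\sigma>2$, so $\sigma^2>2\sigma>2\gamma$. Doubling the density is thus sufficient throughout the broken axisymmetric phase.

\section{Conclusions}
\label{sec:concl}

We have given a condition under which the wall of a cold-atom trap does not lower the barrier for false vacuum decay at all. It can be checked directly from the density profile, and it holds for thick-walled bubbles as well as thin-walled ones. For the pseudo-spin-1/2 analogue it requires a density ratio above $\sqrt2$, for both thermal and quantum decay, and this threshold is optimal among those independent of $\lambda$. At the ratio of two used in Refs.~\cite{BMB,JPP}, it determines the width needed for thermal decay, uniformly in $\lambda$, to within a factor of three.

The results concern exponents, and say nothing about prefactors or about the crossover between the thermal and quantum regimes. The effective theory omits vortices and the response of the density profile to the bubble. We have not determined the smallest density ratio that works at a given finite $\lambda$, which may be below $\sqrt2$.

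\appendix

\section{From sharp-edged regions to walls of any thickness}
\label{apA}

Let $S$ be a bounded region of finite perimeter in the trap, extended in imaginary time if $D=3$. Write its unit normal as $({\bf n},n_\tau)$, with $n_\tau=0$ for $D=2$, and define
\begin{equation}
P(S)=\int_{\partial S}\sigma\sqrt{|{\bf n}|^2+n_\tau^2/\alpha}\;d\Sigma .
\end{equation}
The part of $\partial S$ on the wall is not counted. We need only regions whose boundary has zero area on the surfaces where the weights, or the tensors of Appendix~\ref{apB}, jump. Almost every level set of a Lipschitz function has this property. Let ${\cal A}({\cal V})$ be the surface area of a ball of volume ${\cal V}$ in $\mathbb R^D$.

\begin{lemma}\label{lem1}
Suppose there is a function $J$ with $\gamma\le J\le\beta$ such that every region $S$ obeys
\begin{equation}
{\cal A}\Big(\int_SJ\,dV\Big)\le P(S)+\frac1\lambda\int_S(J-\gamma)\,dV .
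\label{iso}
\end{equation}
Then $B\ge B_b$.
\end{lemma}

We will map each trapped field $\phi$ to a field $\chi$ on $\mathbb R^D$ with $I_b[\chi]\le I[\phi]$, where $I_b$ is the functional of the uniform system. The argument uses spherical rearrangement, as in Ref.~\cite{CGM}, together with completion of the square and the coarea formula~\cite{Bogomolny,Modica}. The function $g$ below plays a role similar to Espinosa's tunnelling potential~\cite{Espinosa}. Rearrangement alone is not enough here, because $\phi$ need not vanish at the wall and the rearranged field can jump. Step 3 removes the jumps at no cost.

\emph{Step 1: regular paths.} The functional $I$ is continuous on $H^1$. Any path can therefore be approximated by a polygonal path whose vertices are smooth fields of bounded support. Replacing $\phi$ by its distance from $2\pi\mathbb Z$ leaves $I$ unchanged. Multiplying the result by a constant slightly below one changes $I$ arbitrarily little. It is thus enough to consider paths of Lipschitz fields that are continuous in the supremum norm, have a common bounded support, and obey $0\le\phi\le\pi-\delta$ for some $\delta>0$.

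\emph{Step 2: rearrangement.} Let $S_t=\{\phi>t\}$ for $t>0$. Let $u(r)$ be the non-increasing radial function on $\mathbb R^D$ for which the ball $\{u>t\}$ has volume $\int_{S_t}J\,dV$. Call the area of this ball ${\cal A}_t$. For bounded Borel functions $F$ with $F(0)=0$,
\begin{equation}
\int JF(\phi)\,dV=\int F(u)\,dV .
\label{equi}
\end{equation}

Set $c(t)=\lambda\sin t$. If $t=u(r)$ at a point where $u$ is differentiable, put $g(t)=\min\{c(t),|u'(r)|\}$. For all other $t$ put $g(t)=c(t)$. This is unambiguous: if $u=t$ on an interval, then $u'=0$ at every point of that interval where it exists. Since $0\le g\le c$ and $\beta\ge J$,
\begin{align}
&\tfrac12\alpha|\nabla\phi|^2+\tfrac12(\partial_\tau\phi)^2+\tfrac12\beta c^2\nonumber\\
&\qquad\ge g\sqrt{\beta}\sqrt{\alpha|\nabla\phi|^2+(\partial_\tau\phi)^2}+\tfrac12J(c^2-g^2),
\label{point}
\end{align}
with $c$ and $g$ evaluated at $\phi$. By the coarea formula, the first term on the right integrates to $\int g(t)P(S_t)\,dt$. Using Eq.~\eqref{iso}, $J\ge\gamma$ and $g\le\lambda a'$, we find
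\begin{equation}
\int gP(S_t)\,dt\ge\int g{\cal A}_t\,dt-\int(J-\gamma)a(\phi)\,dV .
\end{equation}
Together with Eqs.~\eqref{equi} and \eqref{point}, this gives
\begin{equation}
I[\phi]\ge\int g{\cal A}_t\,dt+\int\left[\tfrac12(c^2-g^2)-a\right](u)\,dV .
\label{mid}
\end{equation}

Write $g=c-(c-g)$ in the first integral. The area of a ball is the integral of $(D-1)/r$ over its interior, so
\begin{equation}
\int c{\cal A}_t\,dt=\int\frac{R_c}{r}\,a(u)\,dV .
\end{equation}
The function $c-g$ is non-zero only at values that $u$ takes where it is differentiable with $|u'|=g$. Changing variables from $t$ to $r$ therefore gives
\begin{equation}
\int(c-g){\cal A}_t\,dt=\int[(c-g)g](u)\,dV .
\end{equation}
Now $\tfrac12(c^2-g^2)-(c-g)g=\tfrac12(c-g)^2$, and Eq.~\eqref{mid} becomes
\begin{equation}
I[\phi]\ge\int\Big\{\tfrac12(u'+\lambda\sin u)_+^2+\Big(\frac{R_c}{r}-1\Big)a(u)\Big\}dV .
\label{relaxed}
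\end{equation}
Here $u'$ is the pointwise derivative, which exists almost everywhere, and $z_+=\max\{z,0\}$.

\emph{Step 3: removing steep parts.} Define $v(r)=e^{\lambda r}\tan(u/2)$ and
\begin{equation}
\hat v(r)=\begin{cases}\inf_{[r,R_c]}v,& r\le R_c,\\ \sup_{[R_c,r]}v,& r\ge R_c,\end{cases}
\end{equation}
and let $\chi=2\arctan(e^{-\lambda r}\hat v)$. Because $u$ is non-increasing, $v(r_2)\le e^{\lambda(r_2-r_1)}v(r_1)$ for $r_2>r_1$. Splitting the range of the infimum or supremum at $r_2$ or $r_1$ shows that
\begin{equation}
\hat v(r_1)\le\hat v(r_2)\le e^{\lambda(r_2-r_1)}\hat v(r_1).
\end{equation}
The function $\hat v$ is also bounded. Hence $\chi$ is Lipschitz and decays exponentially. Completing the square and integrating by parts gives the identity
\begin{equation}
I_b[\chi]=\int\Big\{\tfrac12(\chi'+\lambda\sin\chi)^2+\Big(\frac{R_c}{r}-1\Big)a(\chi)\Big\}dV .
\label{bog}
\end{equation}

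We compare this with Eq.~\eqref{relaxed} term by term. By construction $\chi\le u$ for $r<R_c$ and $\chi\ge u$ for $r>R_c$. Since $a$ increases on $[0,\pi]$, the second term is no larger for $\chi$ than for $u$. For the first term we have
\begin{equation}
\chi'+\lambda\sin\chi=2e^{-\lambda r}\cos^2(\chi/2)\,\hat v'\ge0 ,
\label{slope}
\end{equation}
and the same equality relates $u$ to $v$. Consider a point $r\ne R_c$ where $v$ and $\hat v$ are both differentiable. If $\hat v\ne v$ there, then $\hat v$ is locally constant and Eq.~\eqref{slope} vanishes. If $\hat v=v$, then $\hat v-v$ has a local extremum, so $\hat v'=v'$ and Eq.~\eqref{slope} equals $u'+\lambda\sin u$. In both cases
\begin{equation}
0\le\chi'+\lambda\sin\chi\le(u'+\lambda\sin u)_+ .
\end{equation}
It follows that $I_b[\chi]\le I[\phi]$.

\emph{Step 4: crossing the barrier.} Write $I_b=K+U$, where $K$ is the gradient term and $U$ the potential term. We use the standard variational description of the bulk bubble. For $D=3$ it has $K=3B_b/2$ and $U=-B_b/2$, and it minimizes $K$ at that value of $U$~\cite{CGM,BL}. By rescaling, every field with $U<0$ obeys
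\begin{equation}
K\ge\tfrac32B_b\,(2|U|/B_b)^{1/3}.
\label{cgm}
\end{equation}
For $D=2$ the bubble has $K=B_b$ and $U=0$, and it minimizes $K$ among non-zero fields with $U=0$~\cite{BGK}. Any field with $U<0$ can be multiplied by a constant in $(0,1)$ to make $U=0$, so it has $K\ge B_b$.

The maps $\phi\mapsto u$ and $v\mapsto\hat v$ do not increase distances in the supremum norm. Along a path from Step 1, $\chi_s$ therefore varies continuously in that norm and is bounded by a fixed multiple of $e^{-\lambda r}$. Hence $U[\chi_s]$ is continuous. It starts at zero, and the endpoint has $I_b[\chi_1]<0$.

For $D=2$, $U$ takes every small negative value $-\epsilon$ along the path, and at such a point $I[\phi_s]\ge B_b-\epsilon$. For $D=3$, Eq.~\eqref{cgm} and $K+U<0$ force $U[\chi_1]<-B_b/2$. The path therefore passes through $U=-B_b/2$, where Eq.~\eqref{cgm} gives $I[\phi_s]\ge B_b$. This proves Lemma~\ref{lem1}.

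\section{An isoperimetric inequality for the trench}
\label{apB}

We verify Eq.~\eqref{iso} under the hypotheses of Theorem~\ref{thm1}. The tool is the following case of an inequality of Serre (Theorem 2.3 of Ref.~\cite{Serre}). Let $\mathsf T$ be a bounded, compactly supported field of symmetric positive semidefinite matrices on $\mathbb R^D$, whose row-wise divergence is a finite measure. Then
\begin{equation}
{\cal A}\Big(\int(\det\mathsf T)^p\,dV\Big)\le\int|\Div\mathsf T| .
\label{serre}
\end{equation}
We apply it to a tensor supported on $S$ and on a mirror image of $S$ in the wall. The image fades away with distance from the wall.

Put $w_1=\lambda\mu_*/(J_1-\bar\gamma)$, so that $w_1\le w$. We define functions $\mu$, $\nu$ and $J$ of $x$, and set $k=\sigma-\nu$ throughout.

(a) For $0<x<w_1$, let $\nu$ decrease from $\min\{\mu_*,\sigma/2\}$ to zero, and let $\mu=\min\{\mu_*,k\}$. Then $\mu$ is non-decreasing and $\mu-\nu$ increases from $0$ to $\mu_*$. We fix the dependence on $x$ by $\mu-\nu=\mu_*x/w_1$, and take $J=J_1$.

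(b) For $w_1<x<w$, let $\nu=0$ and let $\mu$ decrease linearly from $\mu_*$ to $1$. Take $J=J_2$.

(c) For $x>w$, let $\nu=0$, $\mu=1$ and $J=\min\{\beta,\vartheta\sigma\}$.

The functions $\mu$ and $\nu$ are Lipschitz and agree at the wall. Everywhere $0\le\nu\le\mu\le k$ and $\gamma\le J\le\beta$.

Let $\kappa_0$ be the signed curvature of the wall at a given point. Along the normal through that point, the contour at depth $x$ has length element proportional to $1-\kappa_0x$ and curvature $\kappa_x=\kappa_0/(1-\kappa_0x)$. The mirror map sends depth $x$ to distance $x$ outside the wall. It stretches the contour by the factor $\zeta=(1+\kappa_0x)/(1-\kappa_0x)$.

Using the normal, tangential and $\tau$ directions as an orthonormal frame, define
\begin{align}
\mathsf G&=\diag\left(\mu,\ k,\ k/\sqrt\alpha\right)&&\text{inside},\nonumber\\
\tilde{\mathsf G}&=\diag\left(\nu/\zeta,\ \nu,\ \nu/\zeta\sqrt\alpha\right)&&\text{outside},
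\end{align}
omitting the third entries for $D=2$. In the bulk $\mathsf G$ is the identity. Let $\mathsf T$ equal $\mathsf G$ on $S$, equal $\tilde{\mathsf G}$ on the image of $S\cap\{x<w_1\}$, and vanish elsewhere.

The normal entry is continuous across the wall and across every contour, and it vanishes at the outer edge of the image. These surfaces therefore contribute nothing to $\Div\mathsf T$. We estimate the remaining terms in Eq.~\eqref{serre}, pulling each integral over the image back to $S$.

\emph{Surface terms.} The mirror map multiplies the normal and $\tau$ components of a vector area element by $\zeta$ and leaves the tangential component unchanged. The image of an element $d\Sigma$ of $\partial S$ thus contributes $\nu(|{\bf n}|^2+n_\tau^2/\alpha)^{1/2}d\Sigma$. Since $\mu\le k$, the element itself contributes at most the same expression with $k$ in place of $\nu$. As $k+\nu=\sigma$, the total is at most $P(S)$.

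\emph{Volume terms.} In a metric $dx^2+f^2dy^2+d\tau^2$, take a diagonal tensor with entries $(T_1,T_2,T_3)$, where $\partial_yT_2=\partial_\tau T_3=0$. Its divergence points along the normal and has magnitude $|\partial_x(fT_1)-T_2\partial_xf|/f$. With $f=1\mp\kappa_0x$, the two tensors together contribute
\begin{equation}
X=|\mu'+\kappa_x(k-\mu)|+|\nu'-2\kappa_x\nu|
\end{equation}
per unit volume of $S$. Since $k-\mu+2\nu\le\sigma$, we have
\begin{equation}
X\le\begin{cases}
\mu_*/w_1+\kappa\sigma&\text{in (a)},\\
(\mu_*-1)/(w-w_1)+\kappa\sigma&\text{in (b)},\\
\kappa(\sigma-1)&\text{in (c)}.
\end{cases}
\end{equation}
The definition of $w_1$ and Eqs.~\eqref{width} and \eqref{ramp} give $X\le(J-\gamma)/\lambda$ in all three zones.

\emph{Determinants.} The volume element of the image carries a factor $\zeta$, which cancels the one in $(\det\tilde{\mathsf G})^p$. Hence
\begin{equation}
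\int(\det\mathsf T)^p\,dV=\int_S\vartheta\left(\mu^pk+\nu^{1+p}\right)dV .
\end{equation}
In zones (b) and (c) the integrand is at least $\vartheta\sigma\ge J$. In zone (a) there are two cases. Where $\mu=k$, convexity gives $k^{1+p}+\nu^{1+p}\ge2(\sigma/2)^{1+p}$. Where $\mu=\mu_*$, put $z=\nu/\mu_*\in[0,1]$. Then
\begin{equation}
\mu^pk+\nu^{1+p}=\mu_*^p\left[\sigma-\mu_*(z-z^{1+p})\right],
\end{equation}
and the maximum of $z-z^{1+p}$ is $c_D$. In both cases the integrand is at least $J_1$.

Inserting these three estimates in Eq.~\eqref{serre} gives Eq.~\eqref{iso}. Lemma~\ref{lem1} then proves Theorem~\ref{thm1}.

\section{The healing layer}
\label{apC}

Let $z\in(0,d)$ be the distance outward from the contour $x=0$, and let $f=1+\kappa_0z$. Then $N=f^{-1}\int_z^d\rho f\,dz'$. We work at fixed $\tau$ and drop the non-negative term $(\partial_\tau\phi)^2$ in the layer. By Eq.~\eqref{skin},
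\begin{equation}
\tfrac12\rho|\nabla\phi|^2+\tfrac12\rho^2\lambda^2\sin^2\phi\ge\lambda\rho^{3/2}|\partial_za|\ge N|\partial_za| .
\end{equation}
Integration by parts gives
\begin{equation}
-\int_0^d\rho\,a\,f\,dz=-(Na)|_{z=0}-\int_0^dN\,\partial_za\,f\,dz .
\end{equation}
The layer therefore contributes at least $-N_0\oint a\,dl$ to $I$, with the integral taken around $x=0$.

The divergence theorem for the vector field $(1-x/w)\,a\,\nabla x$ in the trench gives
\begin{equation}
\oint a\,dl\le\int_{0<x<w}\left[(w^{-1}+\kappa)a+|\nabla a|\right]d^2x .
\end{equation}
A fraction $\eta$ of the spatial gradient and barrier terms in the trench is at least $\eta\lambda\sigma|\nabla a|=N_0|\nabla a|$. The full functional is thus bounded below by the functional on $x>0$ with the weights \eqref{skinweights}. Any admissible path for the full functional restricts to an admissible path for this one, so a lower bound on its barrier also bounds $B$.

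\section{Bubbles attached to the wall}
\label{apD}

We first show that
\begin{equation}
B_b\ge b_D(\lambda^2-1)^{D/2},\qquad b_2=2\pi,\quad b_3=\frac{32\pi}{3}.
\label{lower}
\end{equation}
For the bulk bubble $\chi$, set $Y=\tfrac12\int\sin^2\chi\,dV$ and $Z=(\lambda^2-1)Y$. The identity $a^2=2a-\sin^2\chi$ gives $\int(a/2)^2dV=(Z-U)/2$. Apply Eq.~\eqref{serre} to $a/2$ times the identity matrix. This is the sharp Sobolev inequality, which extends to decaying fields. Since $(a/2)^{Dp}\ge(a/2)^2$, the Cauchy--Schwarz inequality yields
\begin{equation}
{\cal A}\left(\frac{Z-U}{2}\right)\le\frac12\int|\nabla a|\,dV\le\sqrt{KY},
\end{equation}
where the gradient is taken in all $D$ directions. For $D=2$, $U=0$ and $K=B_b$, so Eq.~\eqref{lower} follows at once. For $D=3$, insert $K=3B_b/2$, $U=-B_b/2$ and the inequality $Z+B_b/2\ge4(Z/3)^{3/4}(B_b/2)^{1/4}$. The result is $B_b^{2/3}\ge\frac49(36\pi)^{2/3}(\lambda^2-1)$, which is Eq.~\eqref{lower}.

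Next we construct paths beside a straight wall, of the form
\begin{equation}
\phi_R=2\arctan e^{\Lambda(R-r)},\qquad -\infty\le R\le R_1 .
\end{equation}
Here $r$ is a distance function, so that $|\partial_r\phi_R|=\Lambda\sin\phi_R$. The set $\{\phi_R>t\}$ is $\{r<r_t\}$, which is empty if $r_t\le0$. The fields decay exponentially in $r$, uniformly along the path. By dominated convergence, their action in a circular trap tends uniformly to its straight-wall value as the trap radius grows.

(i) Take $\Lambda=\lambda\sqrt h$. Let $r$ be the distance from a point on the wall, using $\tau'=\sqrt h\,\tau$ as the third coordinate if $D=3$. Let $n_\tau$ now denote the $\tau'$ component of the radial unit vector. The first three terms in Eq.~\eqref{I} add up to
\begin{equation}
\tfrac12\lambda^2\sin^2\phi_R\left[h\rho+h(h-\rho)n_\tau^2+\rho^2\right].
\end{equation}
The average of $n_\tau^2$ over rotations about the normal to the wall is at most $1/2$. Since $h\le2\rho$, the average of the bracket is at most $2h\rho$. For $D=2$ the same bound holds with $n_\tau=0$.

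Let $M(r)$ be the integral of $\rho$ over the half-sphere of radius $r$. The coarea formula gives
\begin{align}
I[\phi_R]&\le h^{1-D/2}\int_0^\pi W(r_t)\sin t\,dt,\nonumber\\
W(r)&=\Lambda M(r)-\int_0^rM(r')\,dr',
\end{align}
with $W=0$ for empty level sets. The density does not increase along rays, so $M(r)/r^{D-1}$ is non-increasing. Hence $W(r)\le M(r)(\Lambda-r/D)$.

Moreover, $M(r)$ lies between $1/2$ and $h/2$ times the area of the full sphere. Maximizing over $r$ gives $W\le hb_D\Lambda^D/4$, and $W\to-\infty$ at large $r$. The path therefore ends with $I<0$ if $R_1$ is large, and along it
\begin{equation}
I[\phi_R]\le\tfrac12h^2b_D\lambda^D .
\end{equation}
Dividing by Eq.~\eqref{lower} proves Eq.~\eqref{shallow}. At a corner in $D=2$, centring the bubble on the vertex replaces the fraction $1/2$ of a circle by $\theta/2\pi$.

(ii) Take $\Lambda=\lambda$, and let $r$ be the distance from a segment that crosses the trench at right angles. Each non-empty level set is a $2r\times w$ rectangle in the trench, capped by a half disc in the bulk. The gradient and barrier terms add up to $\tfrac12(\rho+\rho^2)\lambda^2\sin^2\phi_R$. Thus $I[\phi_R]=\int_0^\pi W(r_t)\sin t\,dt$, where now
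\begin{equation}
W(r)=\lambda\left[(h+h^2)w+\pi r\right]-2hwr-\tfrac12\pi r^2
\end{equation}
for $r>0$. This tends to $-\infty$ at large $r$ and is greatest at $r=\lambda-2hw/\pi$. Hence
\begin{equation}
I[\phi_R]\le\pi(\lambda-2hw/\pi)^2+2(h+h^2)\lambda w .
\end{equation}
Dividing by Eq.~\eqref{lower} proves Eq.~\eqref{narrow}, and completes the proof of Theorem~\ref{thm2}.

\end{document}
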